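# A short proof of Szepietowski's generating set for the level 2 mapping class group of a nonorientable surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Szepietowski's theorem that an explicit finite set of crosscap slides generates the level 2 mapping class group of a closed nonorientable surface. The proof is an induction on the number of times a curve passes through the crosscaps. It uses no previously known generating set for this group or for the full mapping class group. The Hirose–Sato refinement follows in a few lines.

## 1. Introduction

Place points $p_1,\dots,p_g$ in this order on a round circle in $\mathbb R^2\subset S^2$. Let $N=N_g$ be the blow-up of $S^2$ at these points: each $p_i$ is replaced by a crosscap, with core $\alpha_i$. For $I\subseteq\{1,\dots,g\}$ with $|I|\ge2$, let $\alpha_I$ be the lift to $N$ of the smoothed convex polygon with vertices $p_i$, $i\in I$ (a thin bigon if $|I|=2$). Straightening the circle gives the usual picture, with the crosscaps in a row.

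Let $\Gamma_2(N)$ be the group of mapping classes acting trivially on $H_1(N;\mathbb Z_2)$. All curves are simple and closed. We write $T_c$ for a Dehn twist about a two-sided curve $c$. If a one-sided curve $\mu$ can be isotoped to cross $c$ exactly once, $Y_{\mu,c}$ denotes the crosscap slide of $\mu$ along $c$.

**Theorem** (Szepietowski [S2]). *For $g\ge3$, the group $\Gamma_2(N_g)$ is generated by*

1. *$Y_{\alpha_i,\alpha_{\{i,j\}}}$ for $1\le i\le g-1$, $1\le j\le g$, $i\ne j$;*
2. *$Y_{\alpha_{\{i,j,k\}},\alpha_{\{i,j,k,l\}}}$ for $i<j<k<l$.*

*For $g=3$ there are no generators of type (2).*

**Previous work.** Let $G$ be the group generated by these elements. The proof in [S2] has three substantial ingredients:

- $\Gamma_2(N)$ is the normal closure of one crosscap slide. This is proved in [S1] using generators of Torelli groups. As recorded there, Hirose found a shorter route through a theorem of Nowik [N, Theorem 3.6].
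- Chillingworth's generators for the mapping class group [C], reduced by Humphries' method.
- A case-by-case computation of images of curves, showing that those generators normalize $G$.

Hirose [H] proves a related statement by a similar computation. Hirose and Sato [HS] start from the Theorem and reduce its generating set to a minimal one. Later work, such as [AMPY] and [Ko], builds on these results. I know of no other proof of the Theorem.

**What is new.** The proof below assumes neither of the first two ingredients and has no normality check. In Section 3 we split an arbitrary curve along an arc and conclude, by induction, that $G$ contains every crosscap push. This induction is the new idea. In Section 4 a short surgery shows that crosscap pushes generate $\Gamma_2(N)$.

Crosscap pushing comes from [S1], the two relations in Lemma 1 appear in [S2], and Section 4 is a variant of Nowik's argument. We prove everything we need from these sources. Apart from elementary surface topology, we quote only two classical facts.

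- **Point pushing** (the Birman exact sequence; see [K]). For a closed surface $F$, pushing a point $*$ along loops maps $\pi_1(F,*)$ homomorphically onto the group of mapping classes of $(F,*)$ that become trivial on forgetting $*$. The push along the core of an annulus is the product of opposite twists about its two boundary curves. The push along a one-sided simple loop fixes the loop and exchanges its local sides.
- **The projective plane** [E, L]. Every diffeomorphism of $\mathbb RP^2$ is isotopic to the identity, and all one-sided curves in $\mathbb RP^2$ are isotopic.

## 2. Crosscap pushes

Let $\mu$ be a one-sided curve. Collapsing it to a point $*$ gives a closed surface $N/\mu$, whose blow-up at $*$ is $N$. Diffeomorphisms of $(N/\mu,*)$ lift to $N$. Conversely, a diffeomorphism preserving $\mu$ is such a lift after an isotopy near $\mu$.

Let $P_\mu$ be the group of mapping classes of lifts of those diffeomorphisms that are isotopic to the identity in $N/\mu$. Point pushing gives a surjective homomorphism
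$$\pi_1(N/\mu,*)\to P_\mu,\qquad \gamma\mapsto Y_{\mu,\gamma}.$$
Any arc with both ends on $\mu$ defines such a loop $\gamma$. A two-sided curve crossing $\mu$ once gives the usual crosscap slide. We note three properties.

- **(P1)** $fP_\mu f^{-1}=P_{f(\mu)}$ for every diffeomorphism $f$.
- **(P2)** A diffeomorphism preserving $\mu$ lies in $\Gamma_2(N)$ if and only if the induced map lies in $\Gamma_2(N/\mu)$. Indeed, $H_1(N;\mathbb Z_2)=\langle\mu\rangle\oplus\mu^\perp$ and $\mu^\perp\cong H_1(N/\mu;\mathbb Z_2)$. In particular $P_\mu\subseteq\Gamma_2(N)$, so $G\subseteq\Gamma_2(N)$.
- **(P3)** If $\nu$ is one-sided and disjoint from $\mu$, every push of $\nu$ in $N/\mu$ is induced by a push of $\nu$ in $N$ that preserves $\mu$. To see this, push along a loop avoiding $*$.

A *theta graph* is an embedded graph consisting of two vertices joined by three edges. Its three cycles sum to zero mod 2, so if one of them is one-sided, then exactly two are. We consider only such graphs, and label the edges so that
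$$\mu=e_0\cup e_1\ \text{ and }\ \nu=e_0\cup e_2\ \text{ are one-sided},\qquad c=e_1\cup e_2\ \text{ is two-sided}.$$

**Lemma 1.** *In a theta graph, for a suitable direction of the twist,*
$$T_c^2\,Y_{\mu,e_2}\in P_\nu. \tag{$\Theta$}$$
*Moreover:*

*(a) If the ends of $e_0$ meet $c$ from opposite sides (equivalently, $\mu\cdot c$ is odd), then $Y_{\mu,e_2}$ is the crosscap slide $Y_{\mu,c}$.*

*(b) Otherwise a regular neighbourhood $F$ of the graph has two boundary curves. One is parallel to $c$, and the other, $c'$, satisfies $T_cT_{c'}\in P_\nu$ for suitable directions.*

*Proof.* Put $Y=Y_{\mu,e_2}$.

(a) After a small isotopy, $c$ crosses $\mu$ once and represents the loop $e_2$ in $N/\mu$. So $Y=Y_{\mu,c}$. This map fixes $c$ and exchanges its sides, whence $YT_c^{-1}=T_cY$. The curves $\mu$ and $\nu$ differ by one turn around $c$, so we may direct the twist so that $T_c(\mu)=\nu$. Then $T_c^2Y=T_cYT_c^{-1}\in P_\nu$.

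(b) Here $F$ is an annulus with a twisted band attached to one side, so its boundary is as stated. Both $F/\mu$ and $F/\nu$ are annuli, with cores $e_2$ and $e_1$ respectively. Orient $F\setminus\mu$ so that $Y=T_c^{-1}T_{c'}$, with right-handed twists. Orient $F\setminus\nu$ so that the two orientations agree along the boundary curve parallel to $c$.

They then disagree along $c'$, because a short arc across $e_1$ joins the two boundary curves, crosses $\mu$ once, and misses $\nu$. Hence the push of $\nu$ along $e_1$ is $(T_cT_{c'})^{\pm1}$, and $T_c^2Y=T_cT_{c'}\in P_\nu$. ∎

The next lemma says that, modulo its pushes, a crosscap can be forgotten.

**Lemma 2.** *Let $\bar N$ be obtained by collapsing disjoint one-sided curves $\mu_1,\dots,\mu_k$, and let $K=\langle P_{\mu_1},\dots,P_{\mu_k}\rangle$.*

*(a) If $f$ preserves each $\mu_i$ and induces the trivial mapping class of $\bar N$, then $f\in K$.*

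*(b) Let $x,y$ be curves transverse to the $\mu_i$, with $|x\cap\mu_i|=|y\cap\mu_i|\le1$ for all $i$. If their images in $\bar N$ are nonseparating and isotopic, then an element of $K$ takes $x$ to $y$.*

*Proof.* Induct on $k$, the case $k=0$ being trivial. Apply the inductive hypothesis in $N/\mu_1$ and lift by (P3). We may then assume that $f$ is trivial in $N/\mu_1$, or respectively that the images $\bar x,\bar y$ in $N/\mu_1$ are isotopic. In (a) this says $f\in P_{\mu_1}$.

In (b), choose $h$ isotopic to the identity with $h(\bar x)=\bar y$. The points $h(*)$ and $*$ lie either both on $\bar y$ or both in its complement, and each of these sets is connected. So after a further isotopy preserving $\bar y$, we have $h(*)=*$. The lift of $h$ lies in $P_{\mu_1}$ and takes $x$ to $y$. ∎

Put $\Delta=\alpha_1\cup\dots\cup\alpha_g$. Let $\mu$ be a component of $\Delta$, or a one-sided curve transverse to $\Delta$. Join $\mu$ to each $\alpha_i$ that it misses by an arc $t_i$. Choose these arcs disjoint, with interiors missing $\mu\cup\Delta$; this is possible because $N\setminus\Delta$ is a punctured sphere. The *hairpin* along $t_i$ is the arc that, seen in $S^2$, leaves $\mu$ along one side of $t_i$, passes through $p_i$, and returns along the other side.

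**Lemma 3.** *The arcs of $\Delta\setminus\mu$ and the hairpins generate $\pi_1(N/\mu,*)$.*

*Proof.* The complement of $X=\mu\cup\Delta\cup\bigcup t_i$ is the complement of a connected graph in $S^2$, so it is a union of open discs. Hence $\pi_1(X/\mu)$ surjects onto $\pi_1(N/\mu)$. It is generated by the arcs of $\Delta\setminus\mu$ and the loops $t_i\alpha_it_i^{-1}$. Each of these loops is homotopic to its hairpin, since both go once around the Möbius band that neighbours $t_i\cup\alpha_i$. ∎

## 3. The group $G$ contains every push

The *length* $|x|$ of a curve or arc $x$ transverse to $\Delta$ is its number of crossings with $\Delta$, not counting endpoints. A curve is one-sided exactly when its length is odd. A curve is *standard* if it crosses each $\alpha_i$ at most once, that is, if it is the lift of a simple curve in $S^2$. Its *support* is the set of $i$ for which it crosses $\alpha_i$.

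We count crossings using the following observation.

> **(L)** Suppose a curve consists of an arc $a\subset\alpha_i$ and an arc $e$ transverse to $\Delta$. Perturbing $a$ gives a curve of length $|e|$ if the two ends of $e$ meet $a$ from the same side, and of length $|e|+1$ otherwise.

Call a one-sided curve $\mu$ *good* if $P_\mu\subseteq G$. Call a two-sided curve $c$ *good* if $T_c^2\in G$. Goodness is preserved by isotopy and by the action of $G$. By $(\Theta)$, in any theta graph:

- if $\mu$ and $\nu$ are good, then $c$ is good;
- if $c$ and $\nu$ are good, then $Y_{\mu,e_2}\in G$.

**Proposition 4.** *Every curve is good.*

*Proof.* We treat the lengths in the order $0,1,2,4,3,6,5,\dots$.

**Step 1: the crosscaps, and lengths 0 and 1.** Apply Lemma 3 to $\alpha_i$, using the chords from $p_i$ as the joining arcs. It shows that $P_{\alpha_i}$ is generated by the slides $Y_{\alpha_i,\alpha_{\{i,j\}}}$, $j\ne i$. So $\alpha_1,\dots,\alpha_{g-1}$ are good.

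For $\alpha_g$, let $c=\alpha_{\{j,g\}}$ and collapse all $\alpha_i$ with $i\ne j,g$. We get a Klein bottle in which the complement of $c$ is an annulus. Sliding $c$ across this annulus back to itself reverses the orientation of its neighbourhood, so $T_c=T_c^{-1}$ in the Klein bottle. Thus $c$ is good by Lemma 2(a). A short edge across the bigon $c$ makes a theta graph whose one-sided cycles are isotopic to $\alpha_g$ and $\alpha_j$. Lemma 1 gives $Y_{\alpha_g,c}\in G$. Hence $\alpha_g$ is good too.

Now suppose two standard curves have the same support, containing $i$. Collapsing all crosscaps except $\alpha_i$ makes them one-sided curves in $\mathbb RP^2$, hence isotopic. By Lemma 2(b):

> **(S)** Standard curves with the same nonempty support lie in one $G$-orbit.

Since $\alpha_i$ is isotopic to a standard curve with support $\{i\}$, all curves of length 1 are good. If $|c|=0$, collapse $\alpha_1,\dots,\alpha_{g-1}$. Then $T_c$ becomes trivial in $\mathbb RP^2$, so $c$ is good by Lemma 2(a).

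For the induction, let $n\ge2$ be even. Call a curve *short* if its length is at most $\max(1,n-2)$, and assume that all short curves are good. We show that curves of lengths $n$ and $n-1$ are good.

**Step 2: a two-sided curve $c$ of length $n$.**

*Suppose $c$ is standard.* If $n\ne4$, add an arc $e_0$ in $S^2$, missing all the $p_i$, that divides the $n$ marked points of $c$ as $1+1$ if $n=2$, or as $3+(n-3)$ if $n\ge6$. Both one-sided cycles of this theta graph are short, so $c$ is good.

If $n=4$, we may assume by (S) that $c=\alpha_{\{i,j,k,l\}}$ with $i<j<k<l$. Let $e_0$ cut off the corner $p_l$ of the quadrilateral, so that $\mu$ is isotopic to $\alpha_{\{i,j,k\}}$ and $|\nu|=1$. By Lemma 1(a), $Y_{\mu,e_2}^{\pm1}$ is a generator of type (2). So $c$ is good by $(\Theta)$.

*Suppose $c$ crosses some $\alpha_i$ at least twice.* Orient an annular neighbourhood of $c$. As $\alpha_i$ is one-sided, this orientation fails to extend along some arc $e_0$ of $\alpha_i\setminus c$. Then $c\cup e_0$ is a theta graph with two-sided cycle $c$, and
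$$|e_1|+|e_2|=n-2.$$

If $e_0$ meets $c$ from opposite sides, the crossings of $c$ with $\alpha_i$ at the two ends of $e_0$ have the same sign in the oriented annulus. Since the orientation is reversed along $e_0$, the curve $c$ crosses $e_0$ in opposite directions at its two ends. Thus each of $e_1,e_2$ returns to $e_0$ on the side from which it left. By (L), $|\mu|+|\nu|=n-2$. Both cycles are short, so $c$ is good.

If $e_0$ meets $c$ from one side, the curve $c'$ of Lemma 1(b) runs alongside $e_1,e_0,e_2,e_0$ and does not cross $\Delta$ near $e_0$. So $|c'|=n-2$. Label the edges so that $|e_2|\le|e_1|$. Then $|\nu|\le n/2$ by (L). Thus $c'$ and $\nu$ are short. As $T_c$ and $T_{c'}$ commute,
$$T_c^2=(T_cT_{c'})^2\,T_{c'}^{-2}\in G.$$

**Step 3: a one-sided curve $\mu$ of length $n-1$.** We represent each generator from Lemma 3 by an arc $e_2$ that makes a theta graph with $\mu$. Consider the generators coming from $\alpha_i$.

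- If $\mu$ crosses $\alpha_i$ at least twice, let $e_2$ be any arc of $\alpha_i\setminus\mu$. Then $|e_0|+|e_1|=n-3$, so $\nu$ and $c$ are short by (L).
- If $\mu$ crosses $\alpha_i$ once, it cuts the boundary of a thin Möbius band around $\alpha_i$ into two arcs, both parallel to $\alpha_i\setminus\mu$. Let $e_2$ be one of them. Then $|\nu|=1$, and $c$ has the crossings of $\mu$ except the one with $\alpha_i$.
- If $\mu$ misses $\alpha_i$, let $e_2$ be the hairpin. Then $|\nu|=1$, and $c$ has the crossings of $\mu$ together with one crossing of $\alpha_i$.

In each case $\nu$ is short, and $c$ is short or has length $n$. So both are good, and $Y_{\mu,e_2}\in G$. By Lemma 3, $P_\mu\subseteq G$. ∎

## 4. Pushes generate the level 2 group

**Proposition 5.** *For $g\ge1$, the subgroups $P_\mu$ generate $\Gamma_2(N_g)$.*

*Proof.* Induct on $g$. For $g=1$ the group is trivial. Let $g\ge2$, let $\Pi\subseteq\Gamma_2(N)$ be generated by all the $P_\mu$, and let $f\in\Gamma_2(N)$. Make $\mu=f(\alpha_g)$ transverse to $\Delta$. It crosses each $\alpha_i$ with $i<g$ an even number of times.

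Suppose it meets such an $\alpha_i$, and orient $\mu$. If the directions of the crossings alternated all the way around $\alpha_i$, then, their number being even, $\alpha_i$ would be two-sided. So some arc $e_2$ of $\alpha_i\setminus\mu$ is crossed in the same direction at its two ends $p$ and $q$.

Consider the theta graph $\mu\cup e_2$. Name the sides of $e_2$ so that $e_1$ meets it from above at $p$ and from below at $q$. Then $e_0$ meets it from below at $p$ and from above at $q$, so we are in case (a) of Lemma 1.

Orient $e_1$ and $e_2$ from $p$ to $q$. Twisting $\mu$ about $c$ replaces $e_1$ by $e_2$, and twisting again replaces this by $e_2e_1^{-1}e_2$. Push the first copy of $e_2$ below $\alpha_i$ and the second above it. This shows that $T_c^2(\mu)$ has the same crossings with $\Delta$ as $\mu$, except that $p$ and $q$ have disappeared. Also $T_c^2\in\Pi$ by $(\Theta)$.

Repeating this, and multiplying $f$ by elements of $\Pi$, we may assume that $f(\alpha_g)$ misses $\alpha_1,\dots,\alpha_{g-1}$. Collapsing these curves gives $\mathbb RP^2$, so by Lemma 2(b) we may assume that $f(\alpha_g)=\alpha_g$.

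By (P2), $f$ now induces an element of $\Gamma_2(N/\alpha_g)$. By induction and (P3), the same element is induced by some $h\in\Pi$ preserving $\alpha_g$. Then $h^{-1}f\in P_{\alpha_g}$, so $f\in\Pi$. ∎

**Proof of the Theorem.** We have $G\subseteq\Gamma_2(N)$ by (P2). By Proposition 4, $G$ contains every $P_\mu$. By Proposition 5, these subgroups generate $\Gamma_2(N)$. ∎

## 5. The Hirose–Sato refinement

**Corollary** ([HS]). *For $g\ge4$, the elements of type (1) and the elements $T^2_{\alpha_{\{1,j,k,l\}}}$ with $1<j<k<l$ generate $\Gamma_2(N_g)$.*

*Proof.* Let $G'$ be the group they generate, and define goodness using $G'$. Step 1 and the case $n=2$ of Step 2 used only generators of type (1). So (S) holds for $G'$, and all curves of length at most 2 are good. By (S), so are all standard curves of length 4 whose support contains 1.

For a standard curve with support $\{1,j,k\}$, Step 3 uses only curves of these kinds. Hence such a curve is good.

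Given $1<j<k<l<m$, draw a theta graph in $S^2$ whose three edges contain exactly the marked points $\{p_1\}$, $\{p_j,p_k\}$ and $\{p_l,p_m\}$. Its lift has good one-sided cycles, so its two-sided cycle, which has support $\{j,k,l,m\}$, is good.

By (S), every $\alpha_I$ with $|I|=4$ is therefore good. Applying $(\Theta)$ to the quadrilateral of Step 2 shows that $G'$ contains all generators of type (2). ∎
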